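\documentclass{amsart}
\usepackage{amssymb,amsthm,geometry}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ric}{Ric}
\newcommand{\g}{\mathfrak g}
\newcommand{\kf}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{On shortest elements of lattices and the volume of locally symmetric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Kazhdan--Margulis theorem, the orbifolds modeled on a fixed symmetric space of non-compact type cannot have arbitrarily small volume. Adeboye, Wang and Wei made this explicit for every irreducible space. Their argument rests on H. C. Wang's radius estimate, a case-by-case study of root systems, a curvature bound and volume comparison.

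This article gives a short proof that needs none of the four. The logarithms of the shortest elements of a lattice commute if they are short enough, and commuting vectors can all be lengthened by a single conjugation. The resulting bound is given by one formula for all spaces, and is larger than the earlier one in every case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An irreducible \emph{symmetric space of non-compact type} is a quotient $G/K$, where $G$ is a connected non-compact simple real Lie group with finite center and $K$ is a maximal compact subgroup. A \emph{lattice} is a discrete subgroup $\Gamma<G$ for which $\Gamma\backslash G$ has finite volume. Each lattice determines an \emph{orbifold} $\Gamma\backslash G/K$. Kazhdan and Margulis \cite{KM} proved that the volumes of these orbifolds are bounded below by a positive constant depending only on $G$.

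An explicit constant for every $G$ was given by Adeboye, Wang and Wei \cite[Theorem 6.1]{AWW}. They start from the theorem of H. C. Wang \cite{Wang} that every lattice has a fundamental domain containing a ball of a definite radius $r$. This radius depends on two constants $C_1$ and $C_2$, which they determine from the classification of symmetric spaces. They then find an upper bound $k$ for the sectional curvatures of $G$ and apply G\"unther's comparison theorem. The conclusion is that, for a suitably normalized metric, $\Vol(\Gamma\backslash G)$ is at least the volume of a ball of radius $r$ in the sphere of curvature $k$ and dimension $\dim G$. According to the group,
\begin{equation}\label{pairs}
(r,k)=(0.098,\,1.885)\qquad\text{or}\qquad (r,k)=(0.114,\,1.173).
\end{equation}

Theorem~\ref{MainThm} shows that, in the same normalization, one may use the Euclidean ball of radius $0.125$ for every $G$. This implies the bounds of \cite{AWW}. The proof takes only textbook facts about Cartan decompositions and the exponential map as given. In particular, it does not quote the theorems of Zassenhaus, Kazhdan--Margulis or H. C. Wang.

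The idea is to conjugate $\Gamma$ so that its shortest non-trivial elements are as long as possible. If they are still short, their commutators are shorter yet, and hence trivial. Their logarithms $X_1,\dots,X_n$ therefore commute. With $\theta$ the Cartan involution, the Jacobi identity now shows that the vectors $[\theta X_i,X_i]$ have non-negative inner products with each other. These vectors are, up to a factor of $2$, the gradients of the squared lengths $\|X_i\|^2$ under conjugation. A small perturbation of their sum is thus a direction in which all the $X_i$ grow, which is a contradiction.

The strategy of lengthening short elements by conjugation is that of \cite{KM} and \cite{Wang}. The simplification comes from working at a maximum, where only commuting vectors have to be treated, and from the explicit expanding direction of Proposition~\ref{expand}. Section~\ref{history} describes the sources of the other ideas.

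\section{Symmetric Spaces}\label{Sec:SS}

This section fixes the metrics. The standard facts used here can be found in \cite{Besse} and \cite{Helgason}.

Let $\g=\kf\oplus\p$ be the Cartan decomposition of the Lie algebra of $G$, with involution $\theta$. Put $d=\dim G$ and $N=\dim G/K$. Let $B$ be the Killing form. As in \cite{AWW}, the \emph{renormalized Killing form} is $B'=B/\alpha_G$, where $\alpha_G$ is chosen so that the long roots of $\g^{\mathbb C}$ have length $\sqrt2$. Thus $\alpha_G$ is twice the dual Coxeter number. Define
\[
X^*=-\theta X,\qquad \langle X,Y\rangle=B'(X,Y^*),\qquad \|X\|=\langle X,X\rangle^{1/2}.
\]
Then $X\mapsto X^*$ is an isometry, $[X,Y]^*=[Y^*,X^*]$, and $\ad X^*$ is the adjoint of $\ad X$. The operator norm on endomorphisms of $\g$ is written $\|\cdot\|_{\op}$.

The only information about roots that we need is
\begin{equation}\label{root}
\|\ad X\|_{\op}\le\sqrt2\,\|X\|\qquad\text{for } X\in\kf\cup\p .
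\end{equation}
Indeed, for such $X$ the operator $\ad X$ is skew-symmetric or symmetric, so its norm is the largest modulus of an eigenvalue. One of $X$ and $iX$ lies in the compact real form $\kf\oplus i\p$, and hence in a maximal abelian subalgebra of it. The non-zero eigenvalues are therefore values of roots, and \eqref{root} is the Cauchy--Schwarz inequality.

\begin{remark}\label{typeIV}
When $\g$ is itself a complex Lie algebra (type IV), Section 4.1 of \cite{AWW} uses the real part of the renormalized complex Killing form. This amounts to replacing $\alpha_G$ by $2\alpha_G$. Inequality \eqref{root} still holds, by the same argument applied to $\g$ and its compact real form $\kf$. Since \eqref{root} is the only property of $\alpha_G$ used in the proofs, our results are valid with either convention.
\end{remark}

The inner product defines a left-invariant metric $g_{B'}$ on $G$. We use the same symbol for the induced metrics on $K$ and $G/K$. The projection $G\to G/K$ is a Riemannian submersion whose fibres are isometric to $K$. The preimage of a fundamental domain for $\Gamma$ in $G/K$ meets every $\Gamma$-orbit in $G$, so
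\[
\Vol(\Gamma\backslash G,g_{B'})\le \Vol(K,g_{B'})\,\Vol(\Gamma\backslash G/K,g_{B'}).
\]
The Ricci tensor of $G/K$ is $-\frac12B$ on $\p$ \cite[Theorem 7.73]{Besse}. Hence the invariant metric with $\ric(g_0)=-(N-1)g_0$ is $g_0=\frac{\alpha_G}{2(N-1)}\,g_{B'}$, and
\begin{equation}\label{submersion}
\Vol(\Gamma\backslash G/K,g_0)\ge\left(\frac{\alpha_G}{2(N-1)}\right)^{N/2}\frac{\Vol(\Gamma\backslash G,g_{B'})}{\Vol(K,g_{B'})}.
\end{equation}

\section{The Moment Map}\label{Sec:Moment}

For $X\in\g$, let $\mu(X)=[X,X^*]$. Since $\mu(X)^*=\mu(X)$, this vector lies in $\p$. For $H\in\p$ we have
\begin{equation}\label{grad}
\langle H,\mu(X)\rangle=\langle[X^*,H],X^*\rangle=\langle[H,X],X\rangle .
\end{equation}
Apply this to $\mu(Y)$ with $H=\mu(X)$, and use $\ad\mu(X)=\ad X\ad X^*-\ad X^*\ad X$. The result is
\begin{equation}\label{key}
\langle\mu(X),\mu(Y)\rangle=\|[X^*,Y]\|^2-\|[X,Y]\|^2 .
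\end{equation}
Both propositions of this section come from this identity.

\begin{prop}\label{bracket}
For all $X,Y\in\g$, we have $\|[X,Y]\|\le\sqrt3\,\|X\|\|Y\|$.
\end{prop}

\begin{proof}
We may assume $\|X\|=\|Y\|=1$. Write $X=U+P$ with $U\in\kf$ and $P\in\p$, so that $X^*=P-U$ and $\mu(X)=2[U,P]$. By \eqref{root}, $\|\mu(X)\|\le2\sqrt2\,\|U\|\|P\|\le\sqrt2$. Likewise $\|\mu(Y)\|\le\sqrt2$. The parallelogram law and \eqref{root} give
\[
\|[X^*,Y]\|^2+\|[X,Y]\|^2=2\|[U,Y]\|^2+2\|[P,Y]\|^2\le4 .
\]
Subtracting \eqref{key}, we find $2\|[X,Y]\|^2\le4+2$.
\end{proof}

\begin{prop}\label{expand}
Let $X_1,\dots,X_n$ be non-zero, pairwise commuting elements of $\g$. Then there is an $H\in\p$ such that $\|e^{t\ad H}X_i\|>\|X_i\|$ for all $i$ and all $t>0$.
\end{prop}

\begin{proof}
Let $H_0=\sum_j\mu(X_j)$. By \eqref{key}, $\langle\mu(X_j),\mu(X_i)\rangle\ge0$ for all $i$ and $j$, so $\langle H_0,\mu(X_i)\rangle\ge\|\mu(X_i)\|^2$. It follows that
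\[
\langle H,\mu(X_i)\rangle\ge0\qquad(1\le i\le n)
\]
for all $H$ in a neighborhood of $H_0$ in $\p$: the inequality is strict at $H_0$ if $\mu(X_i)\ne0$, and is trivial otherwise.

The non-zero ideal $\p+[\p,\p]$ is all of $\g$, and $\g$ has no center. The centralizer of each $X_i$ therefore meets $\p$ in a proper subspace. Choose $H$ in the above neighborhood and outside these $n$ subspaces, and let $f_i(t)=\|e^{t\ad H}X_i\|^2$. By \eqref{grad} and the symmetry of $\ad H$,
\[
f_i'(0)=2\langle H,\mu(X_i)\rangle\ge0,\qquad f_i''(t)=4\|e^{t\ad H}[H,X_i]\|^2>0 .
\]
Hence $f_i(t)>f_i(0)$ for $t>0$.
\end{proof}

\section{The Exponential Map}\label{Sec:Exp}

In this section and the next we work with the norm $|X|=\sqrt3\,\|X\|$, so that Proposition~\ref{bracket} reads
\[
\|\ad X\|_{\op}\le|X| .
\]
Lengths, volumes and the distance $\rho$ refer to the corresponding left-invariant metric $3g_{B'}$. Let $D_s=\{X\in\g:|X|<s\}$, and let $\omega_d$ be the volume of the Euclidean unit ball of dimension $d$.

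For $|X|<\log2$, the operator $\ad X$ is recovered from $\Ad(\exp X)=e^{\ad X}$ by the power series of the logarithm. Consequently $\exp$ is injective on $D_{\log2}$, and
\begin{equation}\label{commute}
\text{if $X,Y\in D_{\log2}$ and $\exp X$ commutes with $\exp Y$, then $[X,Y]=0$.}
\end{equation}

The differential of $\exp$ at $X$, translated on the left to the identity $e$, is \cite[Ch.~II, Theorem 1.7]{Helgason}
\[
J_X=\frac{1-e^{-\ad X}}{\ad X}=e^{-\frac12\ad X}\sum_{j\ge0}\frac{(\frac12\ad X)^{2j}}{(2j+1)!}.
\]
For $|X|\le1$, the sum differs from the identity by at most $(2\sinh\frac12-1)|X|^2\le|X|^2/20$ in operator norm. Also, $\ad X$ has trace zero. Thus, for $|X|\le1$,
\begin{equation}\label{dexp}
|J_XY|\ge\Big(1-\frac{|X|^2}{20}\Big)e^{-|X|/2}\,|Y|,\qquad |\det J_X|\ge\Big(1-\frac{|X|^2}{20}\Big)^d .
\end{equation}
In particular, $\exp$ maps $D_{\log 2}$ diffeomorphically onto an open subset of $G$.

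\begin{prop}\label{local}
Let $c=0.87$ and $0<s\le\frac12$.
\begin{enumerate}[(a)]
\item If $\rho(e,g)<cs$, then $g\in\exp D_s$.
\item If $a=\exp X$ and $b=\exp Y$ with $|X|,|Y|\le s$, then $aba^{-1}b^{-1}\in\exp D_s$.
\item A $\rho$-ball of radius $c/4$ has volume at least $\omega_d(\sqrt3/8)^d$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Consider a path that starts at $e$ and leaves $\exp D_s$. Up to its first exit it has the form $\exp Z(t)$, where $|Z|\le s$, and $|Z|$ starts at $0$ and ends at $s$. By \eqref{dexp}, its length is at least
\[
\frac{79}{80}\int e^{-|Z|/2}|Z'|\,dt\ \ge\ \frac{79}{80}\int_0^se^{-u/2}\,du\ =\ \frac{79}{40}\big(1-e^{-s/2}\big).
\]
The last expression is concave in $s$, vanishes at $0$, and equals $0.4368\ldots>c/2$ at $s=\frac12$. It is therefore at least $cs$.

(b) Let $Y'=e^{\ad X}Y$, so that $|Y'-Y|\le(e^s-1)s$. The path $\exp(tY')\exp(-tY)$, $0\le t\le1$, joins $e$ to $aba^{-1}b^{-1}$. Its velocity, translated on the left to $e$, is $e^{t\ad Y}(Y'-Y)$. Hence its length is at most
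\[
(e^s-1)\int_0^1se^{ts}\,dt=(e^s-1)^2 .
\]
This is convex in $s$, vanishes at $0$, and equals $0.4208\ldots<c/2$ at $s=\frac12$. It is therefore less than $cs$, and (a) applies.

(c) Put $r=c/4$. The path $\exp tX$, $0\le t\le1$, has length $|X|$, so the ball of radius $r$ about $e$ contains $\exp D_r$. By \eqref{dexp}, this set has volume at least $\omega_dr^d(1-r^2/20)^d$. Finally, $r(1-r^2/20)=0.2169\ldots$, while $\sqrt3/8=0.2165\ldots$.
\end{proof}

\section{The Shortest Elements of a Lattice}\label{Sec:Short}

Let $\Gamma$ be a lattice in $G$. Define
\[
\Lambda=\{X\in\g: X\ne0,\ \exp X\in\Gamma\},\qquad m(g)=\inf_{X\in\Lambda}|\Ad(g^{-1})X| .
\]
The set $\Lambda$ is non-empty, because $K$ contains a circle. Only finitely many of its elements have $|X|\le\frac12$, because $\exp$ maps them injectively to a bounded subset of $\Gamma$. The set $\Ad(g^{-1})\Lambda$ plays the same role for the lattice $g^{-1}\Gamma g$, so $0<m(g)<\infty$. We have $m(\gamma g)=m(g)$ for $\gamma\in\Gamma$, and
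\[
\|\Ad h\|_{\op}^{-1}\,m(g)\le m(gh)\le\|\Ad h^{-1}\|_{\op}\,m(g)\qquad(h\in G).
\]
Thus $m$ is a continuous function on the complete Riemannian manifold $\Gamma\backslash G$.

\begin{prop}\label{embed}
If $0<s\le\frac12$ and $m(g)\ge s$, then the open $\rho$-ball of radius $cs/2$ about $g$ injects into $\Gamma\backslash G$.
\end{prop}

\begin{proof}
Suppose $x$ and $\gamma x$ lie in the ball, where $\gamma\in\Gamma$. Then $\rho(g,\gamma g)\le\rho(g,\gamma x)+\rho(x,g)<cs$. By Proposition~\ref{local}(a), $g^{-1}\gamma g=\exp Z$ with $|Z|<s\le m(g)$. Hence $Z=0$ and $\gamma=e$.
\end{proof}

\begin{theorem}\label{thick}
There is a $g\in G$ with $m(g)\ge\frac12$.
\end{theorem}

\begin{proof}
Suppose that $m<\frac12$ everywhere, and let $s=m(e)$. By Proposition~\ref{embed}, the balls of radius $cs/2$ centered at points of the closed set $\{m\ge s\}\subset\Gamma\backslash G$ all have the same positive volume. Since $\Gamma\backslash G$ has finite volume, this set is bounded, and hence compact. So $m$ attains a maximum $m_0<\frac12$. After conjugating $\Gamma$, we may assume that $m(e)=m_0$.

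Let $X_1,\dots,X_n$ be the elements of $\Lambda$ of norm $m_0$. By the finiteness noted above, all other elements of $\Lambda$ have norm at least $m_1$, for some $m_1>m_0$. The commutator of $\exp X_i$ and $\exp X_j$ lies in $\Gamma$. By Proposition~\ref{local}(b), it equals $\exp Z$ with $|Z|<m_0$, so $Z=0$. By \eqref{commute}, the $X_i$ commute.

Take $H$ from Proposition~\ref{expand}, and take $t>0$ so small that $e^{-t|H|}m_1>m_0$. Then $e^{t\ad H}$ sends each $X_i$ to a vector of norm greater than $m_0$. It sends every other element of $\Lambda$ to a vector of norm at least $e^{-t|H|}m_1$. Hence $m(\exp(-tH))>m_0$, contrary to the maximality of $m_0$.
\end{proof}

\section{Orbifold Volume Bounds}\label{Sec:Volume}

We now return to the metrics $g_{B'}$ and $g_0$ of Section~\ref{Sec:SS}. For $k,r>0$, let
\[
V(d,k,r)=\frac{2(\pi/k)^{d/2}}{\Gamma_f(d/2)}\int_0^{rk^{1/2}}\sin^{d-1}\phi\,d\phi ,
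\]
where $\Gamma_f$ is the gamma function. For $r\le\pi/\sqrt k$, this is the volume of a ball of radius $r$ in the $d$-sphere of curvature $k$.

\begin{theorem}\label{MainThm}
Let $G/K$ be an irreducible symmetric space of non-compact type, with $N=\dim G/K$ and $d=\dim G$. Let $g_0$ be its invariant metric of Ricci curvature $-(N-1)$. For every lattice $\Gamma$ in $G$,
\begin{equation}\label{main}
\Vol(\Gamma\backslash G/K,g_0)\ge\left(\frac{\alpha_G}{2(N-1)}\right)^{N/2}\frac{1}{\Vol(K,g_{B'})}\cdot\frac{\omega_d}{8^d}.
\end{equation}
Consequently, the inequality of \cite[Theorem 6.1]{AWW},
\begin{equation}\label{old}
\Vol(\Gamma\backslash G/K,g_0)\ge\left(\frac{\alpha_G}{2(N-1)}\right)^{N/2}\frac{V(d,k,r)}{\Vol(K,g_{B'})},
\end{equation}
holds for all $k>0$ and $0<r\le\frac18$, and in particular for both pairs in \eqref{pairs}.
\end{theorem}

\begin{proof}
By Theorem~\ref{thick} and Proposition~\ref{embed}, some $\rho$-ball of radius $c/4$ injects into $\Gamma\backslash G$. Proposition~\ref{local}(c) gives $\Vol(\Gamma\backslash G,3g_{B'})\ge\omega_d(\sqrt3/8)^d$. After rescaling, this says that
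\[
\Vol(\Gamma\backslash G,g_{B'})\ge\omega_d\,8^{-d},
\]
and \eqref{main} follows from \eqref{submersion}. Since $|\sin\phi|\le\phi$ and $2\pi^{d/2}/\Gamma_f(d/2)=d\,\omega_d$, we have $V(d,k,r)\le\omega_dr^d$. This gives \eqref{old}.
\end{proof}

\begin{remark}
In \cite{AWW}, inequality \eqref{old} is first stated conditionally, for a curvature bound $k$ and the radius $r$ of an embedded ball, and the values \eqref{pairs} are then supplied. The conditional form for larger $r$ follows at once from \eqref{submersion}. Suppose that the sectional curvatures of $(G,g_{B'})$ are at most $k$. Suppose also that a ball of radius $r\le\pi/\sqrt k$ injects into $\Gamma\backslash G$ and, as in \cite[Theorem 3.3]{AWW}, misses the cut locus of its center. G\"unther's theorem \cite[Theorem 3.101]{GHL} states that such a ball has volume at least $V(d,k,r)$. Inserting this in \eqref{submersion} gives \eqref{old}.
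\end{remark}

The bound \eqref{main} exceeds that of \cite{AWW} by a factor of at least $(0.125/r)^d$. This is more than $1.27^d$ for the first pair in \eqref{pairs}, and more than $1.09^d$ for the second. In the examples below, the values of $\alpha_G$ and $\Vol(K,g_{B'})$ are those of \cite[Section 6]{AWW}.

\subsection*{Real Hyperbolic Space}
For $G={\rm SO}_0(n,1)$ with $n\ge4$, we have $d=n(n+1)/2$ and $g_0=g_{B'}$. The volume of $K$ is the product of the volumes of the unit spheres $S^1,\dots,S^{n-1}$. Hence
\[
\Vol(\Gamma\backslash\mathbf H^n,g_0)\ge\frac{\omega_d}{8^d\,\Vol(S^1)\cdots\Vol(S^{n-1})}.
\]
For $n=4$ this is about $1.52\times10^{-12}$, compared with $5.95\times10^{-13}$ in \cite{AWW}.

\subsection*{The Complex Hyperbolic Plane}
For $G={\rm SU}(2,1)$, we have $N=4$, $d=8$, $\alpha_G=6$ and $\Vol(K,g_{B'})=\sqrt3\,(2\pi)^3$. The bound is about $5.63\times10^{-10}$, compared with $7.87\times10^{-11}$.

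\subsection*{The Octonionic Hyperbolic Plane}
For $G={\rm F}_{4(-20)}$, we have $N=16$, $d=52$, $\alpha_G=18$ and $\Vol(K,g_{B'})=2^5(2\pi)^{20}/(7!\,5!\,3!)$. The bound is about $4.74\times10^{-74}$, compared with $3.47\times10^{-76}$.

\section{History}\label{history}

\subsection*{The Kazhdan--Margulis Theorem}
The original proof \cite{KM} builds on the theorem of Zassenhaus \cite{Zas} that the short elements of a discrete group generate a nilpotent group. H. C. Wang \cite{Wang} sharpened Zassenhaus's theorem and made the whole argument quantitative. His paper is the closest antecedent of Sections~\ref{Sec:Moment}--\ref{Sec:Short}. It covers all discrete subgroups, whereas Theorem~\ref{thick} is proved only for lattices, which is all that a volume bound requires.

A geometric proof due to Gromov appears in \cite{BGS}. Gelander \cite{Gel} found a short proof using invariant random subgroups. It relies on a compactness argument and gives no value for the constant. An effective result for stationary actions was obtained by Gelander, Levit and Margulis \cite{GLM}. See \cite[Section 4]{GelSurvey} for a comparison of the known proofs.

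\subsection*{Lower Bounds}
The combination of H. C. Wang's radius with volume comparison in $G$ was introduced by Adeboye and Wei for real \cite{AW12} and complex \cite{AW14} hyperbolic orbifolds. Cao and Fu \cite{CF} treated the quaternionic case, and \cite{AWW} the general one. The normalizations of Section~\ref{Sec:SS} and the reduction \eqref{submersion} follow \cite{AWW}. The exact values of $C_1$ and $C_2$ and the curvature estimates obtained there are of independent interest, and are not recovered here.

\subsection*{Shortest Elements and Commutators}
The observation that a shortest element commutes with other short elements goes back to the proofs of Jordan's theorem by Bieberbach and Frobenius. Testing a maximum of a shortest-length function against the gradients of the minimal vectors is the method of Voronoi's theory of extreme forms; see Bavard \cite{Bav} for a general framework. The map $\mu$ and the convexity used in Proposition~\ref{expand} belong to the theory of Kempf and Ness \cite{KN}, and \eqref{key} is a standard computation.

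For real matrices, the inequality of Proposition~\ref{bracket}, with the same constant $\sqrt3$, is due to B\"ottcher and Wenzel \cite{BW}. The sharp constants for complex simple Lie algebras are the subject of a recent preprint of Fox \cite{Fox}. They are not needed here, and we have not tried to optimize the radius $1/8$.

\end{document}
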